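\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\fa}{\mathfrak a}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Ergodicity of boundary representations]{A short proof of the ergodicity of boundary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the ergodic theorem of Boyer, Link and Pittet for the boundary representation of an arbitrary lattice in a non-compact connected semisimple Lie group with finite center. Besides the structure theory of the group, the proof uses only Moore's ergodicity theorem and Liouville's theorem on positive harmonic functions.
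\end{abstract}

\maketitle

\section{Introduction}

A lattice in a non-compact semisimple Lie group $G$ preserves no probability measure on the Furstenberg-Poisson boundary $G/P$. Is there nevertheless a mean ergodic theorem for its action? The unitary operators induced on $L^2(G/P)$ have coefficients which vanish at infinity, so their plain averages tend weakly to zero. A non-trivial limit appears when each operator is first divided by its coefficient on the constant function. The purpose of this note is to explain this by a direct argument.

\subsection{Bader-Muchnik's theorem and the case of lattices}
The first result of this kind is due to Bader and Muchnik \cite{BadMuc}, for fundamental groups of closed negatively curved manifolds. Versions for groups acting on $\mathrm{CAT}(-1)$ spaces and for free groups are in \cite{Boy} and \cite{BoyPin}. Boyer, Link and Pittet \cite{BLP} showed that \emph{the theorem holds for all lattices in semisimple Lie groups of any rank}. It implies that the boundary representation of the lattice is irreducible, a special case of a theorem of Cowling and Steger \cite{CowSte}.

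The proof in \cite{BLP} goes through a general criterion, which is checked on characteristic functions and on narrow cones. Its main inputs are the strong wave-front lemma and the count of lattice points in bisectors of Gorodnik and Oh \cite[Theorems 2.1 and 1.6]{GorOh}, their volume asymptotics, and a Fatou type theorem of Sj\"ogren \cite{Sjo}. The recent work of Bendikov, Boyer and Pittet \cite{BBP} on Schur orthogonality for lattices relies on the same inputs. We use none of them.

\subsection{Statement of the main result}
Let $G$ be a non-compact connected semisimple Lie group with finite center, $K$ a maximal compact subgroup, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition. Fix a maximal abelian subspace $\fa\subset\mathfrak p$ and an open Weyl chamber $\fa^+$, with positive roots $\Sigma^+$ and Iwasawa decomposition $G=KAN$. Put $A^+=\exp\fa^+$, let $M$ be the centralizer of $A$ in $K$, and let $P=MAN$. The boundary $B=G/P=K/M$ carries a unique $K$-invariant probability measure $\nu$. The quasi-regular representation on $L^2(B,\nu)$ and the Harish-Chandra function are
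\[
(\pi(g)\varphi)(b)=\varphi(g^{-1}b)\sqrt{\frac{{\rm d}g_*\nu}{{\rm d}\nu}(b)},
\qquad \Xi(g)=\langle\pi(g)\one,\one\rangle .
\]
We write $P_{\one}$ for the orthogonal projection onto the constants and $m(f)$ for multiplication by $f$.

The Killing form, which may be rescaled on each simple factor, makes $X=G/K$ a Riemannian symmetric space with base point $x_0=K$. Let
\[
L(g)=d_X(gx_0,x_0),\qquad G_T=\{g\in G: L(g)<T\}.
\]
The boundary map $\bb:KA^+K\to B$ is given by $\bb(kal)=kP$. For a lattice $\Gamma\subset G$ and $f\in C(B)$, put
\[
\Gamma_T=\Gamma\cap G_T\cap KA^+K,\qquad
M^f_{\Gamma_T}=\frac1{|\Gamma_T|}\sum_{\gamma\in\Gamma_T}f(\bb(\gamma))\frac{\pi(\gamma)}{\Xi(\gamma)} .
\]

\begin{theo}\label{theo: main}
(Ergodicity of the boundary representation \cite[Theorem 1.1]{BLP}.)
For every lattice $\Gamma\subset G$ and every $f\in C(B)$, the operators $M^f_{\Gamma_T}$ converge to $m(f)P_{\one}$ in the weak operator topology:
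\[
\lim_{T\to\infty}\langle M^f_{\Gamma_T}\varphi,\psi\rangle=\langle\varphi,\one\rangle\langle f,\psi\rangle
\qquad\forall\varphi,\psi\in L^2(B,\nu).
\]
\end{theo}

The lattice may be reducible or non-uniform, and $G$ may have compact factors.

\subsection{Key points from the proof}
The main observation is that \emph{for continuous $\varphi$ and $\psi$, the normalized coefficient
\[
c_{\varphi,\psi}(g)=\frac{\langle\pi(g)\varphi,\psi\rangle}{\Xi(g)}
\]
is bounded and uniformly continuous under left and right translations.} Such a function has asymptotically the same mean over $\Gamma\cap G_T$ as over $G_T$ (Proposition \ref{prop: sums}). By $K$-invariance, its mean over $G_T$ is exactly $\langle\varphi,\one\rangle\langle\one,\psi\rangle$. In this way we never have to control the $K$-components of a perturbed element, which is the task of the wave-front lemma. It remains to absorb the weight $f(\bb(\gamma))$ into $\psi$ (Lemma \ref{lemma: Dirac}), and to pass from continuous to square-integrable vectors (Lemma \ref{lemma: bound}).

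Several ingredients are borrowed. Counting by thickening and unfolding is the method of \cite{DRS} and \cite{EskMcM}; see \cite{GorNev} for a general form, and \cite[Section 3]{Mau} for a version with test functions. Lemma \ref{lemma: mixing} is a case of the Howe-Moore theorem, with the usual proof. Lemma \ref{lemma: Dirac} is the case of continuous data in Sj\"ogren's theorem. We prove it by showing that limit functions are $N$-invariant, an idea taken from the study of the Martin boundary by Guivarc'h, Ji and Taylor \cite[Ch.~VII]{GJT}. Treating the limit and the uniform bound separately goes back to \cite{BadMuc}. Our proof of the bound is that of \cite[Proposition 3.6]{BLP}, with Schur's test in place of interpolation. All these steps are proved in full below.

\section{Lattice points and uniformly continuous functions}

\subsection{Conventions and standard facts}\label{subsection: facts}
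The kernel $Z$ of the action of $G$ on $X$ is a compact normal subgroup contained in $M$, so it acts trivially on $B$. Hence $\pi$, $\Xi$, $L$ and $\bb$ factor through $G/Z$. The image of $\Gamma$ in $G/Z$ is a lattice, and $\Gamma_T$ is a union of cosets of the finite group $\Gamma\cap Z$, so passing to $G/Z$ does not change $M^f_{\Gamma_T}$. \emph{We may therefore assume that $G$ is a product of non-compact simple groups with trivial center.} We normalize the Haar measure so that $G/\Gamma$ has volume $1$, and we put $V(T)=\vol(G_T)$.

Let $m_\alpha$ be the multiplicity of the root $\alpha$, let $2\rho=\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$, and let $H_\rho\in\fa$ be the vector dual to $\rho$. It lies in $\fa^+$, so its stabilizer in $K$ is $M$. Put $\delta=2\|H_\rho\|$ and $r=\dim\fa$. We use the following classical facts.

\begin{enumerate}
\item[(A)] \emph{Cartan coordinates.} Every $g$ can be written $k\exp(\kappa(g))\,l$ with $k,l\in K$ and a unique $\kappa(g)\in\overline{\fa^+}$, and $L(g)=\|\kappa(g)\|$. The Haar measure is proportional to $J(H)\dd k\dd H\dd l$, where $J(H)=\prod_{\alpha\in\Sigma^+}(\sinh\alpha(H))^{m_\alpha}$ \cite[Ch.~I, Theorem 5.8]{Hel}. Moreover $\|\kappa(ugv)-\kappa(g)\|\leq L(u)+L(v)$ for all $u,g,v\in G$ \cite[Lemma 2.3]{Kas}.

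\item[(B)] \emph{Horospherical coordinates.} Every point of $X$ is uniquely of the form $n\exp(H)x_0$ with $n\in N$, $H\in\fa$, and the $N$-orbits are orthogonal to $Ax_0$. If $\Phi(n\exp(H)x_0)=e^{\rho(H)}q(H)$ with $q$ smooth, then
\[
(\Delta_X\Phi+\|H_\rho\|^2\Phi)(n\exp(H)x_0)=e^{\rho(H)}\Delta_{\fa}q(H)
\]
\cite[Ch.~II, Proposition 3.8]{Hel}. The function $p(n\exp(H)x_0)=e^{\rho(H)}$ gives the square root of the Poisson kernel: $(\pi(g)\one)(kP)=p(k^{-1}gx_0)$ for $k\in K$ \cite[(3.1.12)]{GanVar}.

\item[(C)] \emph{Moore's theorem} (\cite{Moo}, \cite[Section 2.2]{Zim}). In a unitary representation of a non-compact connected simple Lie group with finite center, a vector fixed by a non-compact closed subgroup is fixed by the whole group. Applying this to each factor, we see that $N$-fixed vectors of $G$ are $G$-fixed.

\item[(D)] \emph{Liouville's theorem.} A positive harmonic function on a Euclidean space is constant.
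\end{enumerate}

Let $D(g)=\operatorname{dist}(\kappa(g),\fa\setminus\fa^+)$ be the distance to the walls. It is positive exactly on $KA^+K$. If $g_j=k_ja_jl_j$ is the Cartan decomposition of a sequence with $D(g_j)\to\infty$, then $\alpha(\log a_j)\to\infty$ for every $\alpha\in\Sigma^+$, and so
\begin{equation}\label{eq: contraction}
a_j^{-1}na_j\to e\qquad\forall n\in N.
\end{equation}

\begin{defi}
A function $c$ on $G$ is \emph{uniformly continuous} if $c(ugv)-c(g)\to0$ as $u,v\to e$, uniformly in $g$. A bounded Borel function $h$ on $G$ is \emph{negligible} if $h(g)\to0$ as $D(g)\to\infty$.
\end{defi}

By (A), the function $e^{-D}$ is uniformly continuous. If $h$ is negligible, then for each $\varepsilon>0$ there is a constant $C$ with
\begin{equation}\label{eq: domination}
|h|\leq\varepsilon+Ce^{-D}.
\end{equation}

\subsection{Volume estimates}

\begin{lemma}\label{lemma: volume}
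(Thin shells and walls carry little volume.) Let $\beta=\delta+\dim X$.
\begin{enumerate}
\item $V(T+s)\leq e^{\beta s}V(T)$ for all $T\geq1$ and $s\geq0$.
\item If $h$ is negligible, then $\int_{G_T}|h(g)|\dd g=o(V(T))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $e^{-x}\sinh(x)/x=\int_0^1e^{-2xy}\dd y$ decreases, so $\sinh(tx)\leq te^{(t-1)x}\sinh x$ for $t\geq1$ and $x\geq 0$. Since $2\rho(H)\leq\delta\|H\|$, the substitution $H\mapsto tH$ in (A) gives $V(tT)\leq t^{\dim X}e^{(t-1)\delta T}V(T)$. Take $t=1+s/T\leq e^s$.

(2) By \eqref{eq: domination} we may assume $h=e^{-D}$. Fix a small $\theta>0$ such that $\fa^+$ contains all non-zero vectors making an angle at most $2\theta$ with $H_\rho$. Let $H\in\fa^+$. If its angle with $H_\rho$ is at most $\theta$, then $D(\exp H)\geq\|H\|\sin\theta$. Otherwise $2\rho(H)\leq\delta\|H\|\cos\theta$. As $J\leq e^{2\rho}$, we obtain
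\[
\int_{G_T}e^{-D(g)}\dd g=O(T^re^{\delta'T}),\qquad
\delta'=\max(\delta-\sin\theta,\ \delta\cos\theta)<\delta.
\]
On the other hand, for large $T$, all positive roots exceed $1$ on the unit ball of $\fa$ centered at $(T-1)H_\rho/\|H_\rho\|$. On this ball $J$ is at least a constant times $e^{\delta T}$. Hence $e^{\delta T}=O(V(T))$.
\end{proof}

\subsection{Mixing away from the walls}
Let $\sigma$ be the representation of $G$ on $L^2(G/\Gamma)$ by left translations.

\begin{lemma}\label{lemma: mixing}
(Mixing.) If $F\in L^2(G/\Gamma)$ has integral $1$, then the function $g\mapsto\langle\sigma(g)F,F\rangle-1$ is negligible.
\end{lemma}

\begin{proof}
Let $g_j=k_ja_jl_j$ with $D(g_j)\to\infty$. It is enough to show that $\langle\sigma(g_j)F,F\rangle\to1$ along a subsequence. So we may assume that $k_j\to k$, that $l_j\to l$, and that $\sigma(a_jl)F$ converges weakly to some $\xi$. For $n\in N$, \eqref{eq: contraction} gives
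\[
\|\sigma(na_jl)F-\sigma(a_jl)F\|=\|\sigma(a_j^{-1}na_j)\sigma(l)F-\sigma(l)F\|\to0 .
\]
Thus $\xi$ is fixed by $N$, hence constant by (C), hence equal to its integral $1$. It follows that
\[
\langle\sigma(g_j)F,F\rangle=\langle\sigma(a_jl_j)F,\sigma(k_j^{-1})F\rangle\to\langle 1,\sigma(k^{-1})F\rangle=1.\qedhere
\]
\end{proof}

\subsection{From sums to integrals}

\begin{prop}\label{prop: sums}
(Lattice means and Haar means.) As $T\to\infty$:
\begin{enumerate}
\item if $c$ is bounded and uniformly continuous, then
\[
\sum_{\gamma\in\Gamma\cap G_T}c(\gamma)=\int_{G_T}c(g)\dd g+o(V(T));
\]
\item if $h$ is negligible, then $\sum_{\gamma\in\Gamma\cap G_T}|h(\gamma)|=o(V(T))$;
\item $|\Gamma_T|\sim|\Gamma\cap G_T|\sim V(T)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume $|c|\leq1$. Let $0<\varepsilon<1$. Choose a symmetric open neighborhood $U\subset G_{\varepsilon/2}$ of $e$ such that $|c(ugv)-c(g)|\leq\varepsilon$ for all $u,v\in U$ and $g\in G$. Let $\chi=\one_U/\vol(U)$. The function $F(g\Gamma)=\sum_{\gamma\in\Gamma}\chi(g\gamma)$ is bounded and has integral $1$. Unfolding gives
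\[
w(g):=\langle\sigma(g)F,F\rangle=\sum_{\gamma\in\Gamma}\int_G\chi(u)\chi(g^{-1}u\gamma)\dd u .
\]
Substituting $v=g^{-1}u\gamma$, we get for every bounded Borel function $\eta$ with compact support
\begin{equation}\label{eq: unfolding}
\int_G\eta(g)w(g)\dd g=\sum_{\gamma\in\Gamma}\iint\eta(u\gamma v^{-1})\chi(u)\chi(v)\dd u\dd v .
\end{equation}
Put $c_T=c\one_{G_T}$ and $E_T=\varepsilon\one_{G_T}+\one_{G_{T+\varepsilon}\setminus G_{T-\varepsilon}}$. If $g=u\gamma v^{-1}$ with $u,v\in U$, then $|L(g)-L(\gamma)|<\varepsilon$, and therefore $|c_T(\gamma)-c_T(g)|\leq E_T(g)$. So \eqref{eq: unfolding}, applied to $c_T$ and to $E_T$, yields
\[
\Bigl|\sum_{\gamma\in\Gamma}c_T(\gamma)-\int_Gc_T(g)w(g)\dd g\Bigr|\leq\int_GE_T(g)w(g)\dd g .
\]
Replacing $w$ by $1$ in both integrals costs at most $3\int_{G_{T+1}}|w-1|$, which is $o(V(T))$ by Lemmas \ref{lemma: mixing} and \ref{lemma: volume}. By Lemma \ref{lemma: volume}(1), for $T\geq2$,
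\[
\int_GE_T(g)\dd g\leq(\varepsilon+e^{\beta\varepsilon}-e^{-\beta\varepsilon})V(T).
\]
As $\varepsilon$ is arbitrary, (1) follows.

(2) Apply (1) to $c=1$ and to $c=e^{-D}$, and use \eqref{eq: domination} and Lemma \ref{lemma: volume}(2).

(3) Take $c=1$ in (1) and $h=\one_{\{D=0\}}$ in (2).
\end{proof}

\section{Furstenberg-Poisson boundaries}

\subsection{Normalized coefficients}

\begin{lemma}\label{lemma: coefficients}
(Normalized coefficients are uniformly continuous.) For $\varphi,\psi\in C(B)$, the function $c_{\varphi,\psi}$ is bounded and uniformly continuous, and
\[
\int_{G_T}c_{\varphi,\psi}(g)\dd g=V(T)\langle\varphi,\one\rangle\langle\one,\psi\rangle .
\]
Moreover
\begin{equation}\label{eq: Harnack}
\Xi(ugv)/\Xi(g)\to1\quad\text{as }u,v\to e,\text{ uniformly in }g.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\pi(g)\varphi|\leq\|\varphi\|_\infty\,\pi(g)\one$, so $|c_{\varphi,\psi}|\leq\|\varphi\|_\infty\|\psi\|_\infty$. Next,
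\[
\frac{\langle\pi(ugv)\varphi,\psi\rangle}{\Xi(g)}=c_{\pi(v)\varphi,\,\pi(u^{-1})\psi}(g).
\]
Since $(g,b)\mapsto(\pi(g)\one)(b)$ is continuous and $B$ is compact, $\pi(v)\varphi\to\varphi$ and $\pi(u^{-1})\psi\to\psi$ uniformly on $B$ as $u,v\to e$. By the bound just proved, the right-hand side tends to $c_{\varphi,\psi}(g)$ uniformly in $g$. The case $\varphi=\psi=\one$ is \eqref{eq: Harnack}, and dividing the general case by it gives the uniform continuity.

As $K$ acts transitively on $B$ and preserves $\nu$, we have $\int_K\pi(k)\dd k=P_{\one}$. Hence
\[
\int_K\int_K\pi(kgl)\dd k\dd l=P_{\one}\pi(g)P_{\one}=\Xi(g)P_{\one}.
\]
This gives the integral, because $\Xi$, $G_T$ and the Haar measure are bi-$K$-invariant.
\end{proof}

\subsection{The peak of the square root of the Poisson kernel}
Let $\nu_g$ be the probability measure on $B$ with density $\pi(g)\one/\Xi(g)$ with respect to $\nu$. From now on we agree that $f(\bb(g))=0$ when $D(g)=0$.

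\begin{lemma}\label{lemma: Dirac}
(Concentration at $\bb(g)$.) For $f\in C(B)$, the function
\[
R_f(g)=\int_B|f(b)-f(\bb(g))|\dd\nu_g(b)
\]
is negligible.
\end{lemma}

\begin{proof}
Let $g_j=k_ja_jl_j$ with $D(g_j)\to\infty$. For large $j$ we have $\bb(g_j)=k_jP$, and $\nu_{g_j}=(k_j)_*\nu_{a_j}$. So
\[
R_f(g_j)\leq\int_B\max_{k\in K}|f(kb)-f(kP)|\dd\nu_{a_j}(b).
\]
The integrand is continuous and vanishes at the point $P\in B$. It is therefore enough to show that every weak limit point $\mu$ of the measures $\nu_{a_j}$ is the Dirac mass at $P$. Pass to a subsequence converging to $\mu$, and consider the positive smooth function
\[
\Phi(x)=\int_Bp(k^{-1}x)\dd\mu(kP),\qquad x\in X .
\]

\emph{The function $\Phi$ is $N$-invariant.} Indeed, by (B),
\[
\Phi(gx_0)=\lim_{j\to\infty}\frac{\langle\pi(g)\one,\pi(a_j)\one\rangle}{\Xi(a_j)}
=\lim_{j\to\infty}\frac{\Xi(a_j^{-1}g)}{\Xi(a_j)}.
\]
Replacing $g$ by $ng$ multiplies $a_j^{-1}g$ on the left by $a_j^{-1}na_j$. By \eqref{eq: contraction} and \eqref{eq: Harnack}, this does not affect the limit.

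\emph{We have $\Phi=p$.} By (B) with $q=1$, the function $p$ is annihilated by $\Delta_X+\|H_\rho\|^2$. So are its translates, and so is $\Phi$. Write $\Phi(n\exp(H)x_0)=e^{\rho(H)}q(H)$. By (B) again, $q$ is harmonic on $\fa$. It is positive and $q(0)=1$, so $q=1$ by (D).

Now compare gradients at $x_0$, in $T_{x_0}X=\mathfrak p$. The gradient of $p$ is $H_\rho$, since $Nx_0$ is orthogonal to $Ax_0$. Hence that of $x\mapsto p(k^{-1}x)$ is $\Ad(k)H_\rho$, and
\[
\int_B\Ad(k)H_\rho\dd\mu(kP)=H_\rho .
\]
All the vectors $\Ad(k)H_\rho$ have the same norm as $H_\rho$. Taking scalar products with $H_\rho$, we conclude that $\Ad(k)H_\rho=H_\rho$, that is $k\in M$, for $\mu$-almost every $kP$.
\end{proof}

\subsection{Uniform boundedness}

\begin{lemma}\label{lemma: bound}
(Uniform bound on the operator norms.) For $f\in C(B)$, we have $\limsup_{T\to\infty}\|M^f_{\Gamma_T}\|_{op}<\infty$.
\end{lemma}

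\begin{proof}
Let $S_T=\sum_{\gamma\in\Gamma\cap G_T}\pi(\gamma)\one/\Xi(\gamma)\in C(B)$. Choose an open neighborhood $U\subset G_1$ of $e$ such that the sets $\gamma U$ are pairwise disjoint and $1/2\leq\pi(u)\one\leq2$ for $u\in U$. As $\pi(\gamma)$ preserves positivity, we get $\pi(\gamma)\one\leq2\pi(\gamma u)\one$ and $\Xi(\gamma u)\leq2\,\Xi(\gamma)$. Thus, for all $b\in B$,
\[
S_T(b)\leq\frac4{\vol(U)}\int_{G_{T+1}}\frac{(\pi(g)\one)(b)}{\Xi(g)}\dd g=\frac{4V(T+1)}{\vol(U)} ,
\]
where the equality comes from $\int_K(\pi(kg)\one)(b)\dd k=\Xi(g)$.

Let $\varphi,\psi\in C(B)$ have $L^2$-norm $1$. Integrating $2|\varphi(\gamma^{-1}b)\psi(b)|\leq|\varphi(\gamma^{-1}b)|^2+|\psi(b)|^2$ against $(\pi(\gamma)\one)\,\nu$ gives
\[
2|\langle\pi(\gamma)\varphi,\psi\rangle|\leq\langle|\varphi|^2,\pi(\gamma^{-1})\one\rangle+\langle\pi(\gamma)\one,|\psi|^2\rangle .
\]
Divide by $\Xi(\gamma)=\Xi(\gamma^{-1})$ and sum over the symmetric set $\Gamma\cap G_T$. We obtain $\|M^f_{\Gamma_T}\|_{op}\leq\|f\|_\infty\|S_T\|_\infty/|\Gamma_T|$, which stays bounded by Lemma \ref{lemma: volume}(1) and Proposition \ref{prop: sums}(3).
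\end{proof}

\subsection{Proof of Theorem \ref{theo: main}}
\begin{proof}
By Lemma \ref{lemma: bound} and the density of $C(B)$ in $L^2(B,\nu)$, we may assume that $\varphi$ and $\psi$ are continuous. For every $g\in G$,
\begin{align*}
\bigl|f(\bb(g))c_{\varphi,\psi}(g)-c_{\varphi,\bar f\psi}(g)\bigr|
&=\Bigl|\int_B\bigl(f(\bb(g))-f(b)\bigr)\varphi(g^{-1}b)\overline{\psi(b)}\dd\nu_g(b)\Bigr|\\
&\leq\|\varphi\|_\infty\|\psi\|_\infty R_f(g),
\end{align*}
and $R_f$ is negligible by Lemma \ref{lemma: Dirac}. Applying Proposition \ref{prop: sums}(2), then Proposition \ref{prop: sums}(1) and Lemma \ref{lemma: coefficients}, we get
\begin{align*}
\sum_{\gamma\in\Gamma_T}f(\bb(\gamma))c_{\varphi,\psi}(\gamma)
&=\sum_{\gamma\in\Gamma\cap G_T}c_{\varphi,\bar f\psi}(\gamma)+o(V(T))\\
&=V(T)\langle\varphi,\one\rangle\langle\one,\bar f\psi\rangle+o(V(T)).
\end{align*}
Since $\langle\one,\bar f\psi\rangle=\langle f,\psi\rangle$ and $|\Gamma_T|\sim V(T)$, the theorem follows.
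\end{proof}

\begin{rema}
(Cones.) Let $\mathcal C\subset\fa^+$ be an open cone containing $H_\rho$. If $D(g)$ is redefined as the distance from $\kappa(g)$ to $\fa\setminus\mathcal C$, the same proof gives the theorem for the sets $\Gamma\cap G_T\cap K\exp(\mathcal C)K$. This contains \cite[Theorem 3.1]{BLP}.
\end{rema}

\begin{rema}
(Double equidistribution and Schur orthogonality.) Let $\varphi,\psi\in C(B)$. We have $c_{\varphi,\one}(g)=\int_B\varphi\dd\nu_{g^{-1}}$, and therefore
\[
\bigl|c_{\varphi,\psi}(g)-\varphi(\bb(g^{-1}))\overline{\psi(\bb(g))}\bigr|\leq\|\varphi\|_\infty R_\psi(g)+\|\psi\|_\infty R_\varphi(g^{-1}).
\]
The right-hand side is negligible because $D(g^{-1})=D(g)$. So the case $f=\one$ of the theorem shows that the pairs $(\bb(\gamma),\bb(\gamma^{-1}))$, $\gamma\in\Gamma_T$, equidistribute towards $\nu\otimes\nu$. This fact, which \cite{BLP} and \cite{BBP} draw from \cite{GorOh}, is here a consequence. The same estimate shows that $c_{\varphi,\psi}\overline{c_{\varphi',\psi'}}-c_{\varphi\overline{\varphi'},\,\psi\overline{\psi'}}$ is negligible for $\varphi',\psi'\in C(B)$. Hence the mean of $c_{\varphi,\psi}\overline{c_{\varphi',\psi'}}$ over $\Gamma\cap G_T$ tends to $\langle\varphi,\varphi'\rangle\overline{\langle\psi,\psi'\rangle}$, which is \cite[Theorem 1.1]{BBP}.
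\end{rema}

\begin{thebibliography}{99}

\bibitem{BadMuc} U. Bader and R. Muchnik, \emph{Boundary unitary representations---irreducibility and rigidity}, J. Mod. Dyn. \textbf{5} (2011), 49--69.

\bibitem{BBP} A. Bendikov, A. Boyer and Ch. Pittet, \emph{Asymptotic Schur orthogonality for lattices}, arXiv:2610.04330 (2026).

\bibitem{Boy} A. Boyer, \emph{Equidistribution, ergodicity and irreducibility in $\mathrm{CAT}(-1)$ spaces}, Groups Geom. Dyn. \textbf{11} (2017), 777--818.

\bibitem{BLP} A. Boyer, G. Link and Ch. Pittet, \emph{Ergodic boundary representations}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 2017--2047; arXiv:1608.07131.

\bibitem{BoyPin} A. Boyer and A. Pinochet Lobos, \emph{An ergodic theorem for the quasi-regular representation of the free group}, arXiv:1601.00668 (2016).

\bibitem{CowSte} M. Cowling and T. Steger, \emph{The irreducibility of restrictions of unitary representations to lattices}, J. Reine Angew. Math. \textbf{420} (1991), 85--98.

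\bibitem{DRS} W. Duke, Z. Rudnick and P. Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. \textbf{71} (1993), 143--179.

\bibitem{EskMcM} A. Eskin and C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. \textbf{71} (1993), 181--209.

\bibitem{GanVar} R. Gangolli and V. S. Varadarajan, \emph{Harmonic analysis of spherical functions on real reductive groups}, Springer, 1988.

\bibitem{GorNev} A. Gorodnik and A. Nevo, \emph{Counting lattice points}, J. Reine Angew. Math. \textbf{663} (2012), 127--176.

\bibitem{GorOh} A. Gorodnik and H. Oh, \emph{Orbits of discrete subgroups on a symmetric space and the Furstenberg boundary}, Duke Math. J. \textbf{139} (2007), 483--525.

\bibitem{GJT} Y. Guivarc'h, L. Ji and J. C. Taylor, \emph{Compactifications of symmetric spaces}, Progress in Mathematics 156, Birkh\"auser, 1998.

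\bibitem{Hel} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{Kas} F. Kassel, \emph{Proper actions on corank-one reductive homogeneous spaces}, J. Lie Theory \textbf{18} (2008), 961--978.

\bibitem{Mau} F. Maucourant, \emph{Homogeneous asymptotic limits of Haar measures of semisimple linear groups and their lattices}, Duke Math. J. \textbf{136} (2007), 357--399.

\bibitem{Moo} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem{Sjo} P. Sj\"ogren, \emph{Convergence for the square root of the Poisson kernel}, Pacific J. Math. \textbf{131} (1988), 361--391.

\bibitem{Zim} R. J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
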